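\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Scalar products, correlation functions and form factors\\
of the trigonometric $osp(1|2)$ Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correlation functions of the Cartan current between arbitrary Bethe vectors of the trigonometric $osp(1|2)$ Gaudin model are calculated in closed form. The scalar product formula conjectured by Kulish and Manojlovi\'c is proved. It yields the norms, the orthogonality and the form factors of the eigenvectors in any magnetic field. The resulting sums have exponentially many terms, and it is shown that this cannot be avoided by any formula of polynomial size unless $\mathrm{VP}=\mathrm{VNP}$: the permanent reduces to the form factors of one-site operators between two eigenvectors. Under the same assumption the model has no Slavnov determinant, although its Bethe equations and eigenvalues are those of the $sl(2)$ model.
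\end{abstract}

\section{Introduction}

The solution of a model by the Bethe Ansatz has two stages. One first finds the eigenvectors of the commuting Hamiltonians, and then the matrix elements of local operators between them. Gaudin models \cite{G}, whose Hamiltonians are sums of classical $r$-matrices, are the usual testing ground for both.

For $sl(2)$ the second stage is well understood. Richardson \cite{R} wrote the scalar product of two Bethe vectors with $M$ quasi-momenta as a sum of $M!$ determinants. Sklyanin \cite{S} extended this to the general rational Gaudin model and calculated all correlation functions of the Cartan current. If one of the vectors is an eigenvector, the sum collapses to a single determinant of Slavnov's type, and so do the form factors \cite{Sl,ZLMG,CVD}. Form factors remain determinants for the $gl(3)$ and $gl(2|1)$ spin chains \cite{BPRS,HLPRS}. For Gaudin models of simple Lie algebras, the norm and orthogonality of Bethe vectors were derived from the theory of hyperplane arrangements \cite{SV,V}. For $\mathfrak o_{2n+1}$ spin chains, scalar products and norms were studied in \cite{LPR}.

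The $osp(1|2)$ model was introduced in \cite{BM} and studied further in \cite{LSU,KM1,KM}. Kulish and Manojlovi\'c constructed its creation operators $B_M$ and its eigenvectors, in the rational \cite{KM1} and trigonometric \cite{KM} cases. They found that the Bethe equations and the eigenvalues coincide with those of the $sl(2)$ model with integer spins. They obtained the norm from the asymptotics of solutions to the Knizhnik-Zamolodchikov equation and a comparison with $sl(2)$. They also conjectured a formula for the scalar products and left the correlation functions as an open problem. We know of no later solution of either question.

Our aim is to carry out the second stage for this model. There are two results.

First, we calculate the correlation functions of any number of Cartan currents between arbitrary Bethe vectors, for arbitrary complex spins (theorem 4.1). The conjecture of \cite{KM} is the case with no currents (theorem 4.2), and the norm formula is a further specialization. The calculation is an expansion over rooted forests. It is a graded counterpart of the formula of \cite{SV,V} for the Shapovalov pairing of two weight functions.

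Second, we show that the analogy with $sl(2)$ ends there. If the form factors of the one-site operators $h_a$ between two eigenvectors could be calculated with polynomially many arithmetic operations, then so could the permanent (theorem 5.1). This holds already for the fundamental representation at every site. It excludes determinant and Pfaffian formulas of polynomial size with efficiently computable entries, unless Valiant's conjecture $\mathrm{VP}\ne\mathrm{VNP}$ is false. The statement concerns eigenvectors only, so a different definition of the off-shell vectors would not affect it.

Section 2 recalls the model and its spectrum. Section 3 introduces the dual creation operators and collects their properties. Correlation functions, scalar products and form factors are calculated in Section 4, and the reduction from the permanent occupies Section 5. The Conclusion lists what remains open. The facts about arithmetic circuits that we use are gathered in the Appendix.

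\section{$osp(1|2)$ trigonometric Gaudin model}

We keep the conventions of \cite{KM}. The superalgebra has an even generator $h$ and odd generators $v^\pm$, with
\[
[h,v^\pm]_-=\pm v^\pm,\qquad [v^+,v^-]_+=-h,\qquad X^\pm=\pm(v^\pm)^2 .
\]
Site $a=1,\dots,N$ carries a module generated by an even vector $\omega_a$ with $v_a^-\omega_a=0$ and $h_a\omega_a=-l_a\omega_a$, where $l_a\in\mathbb C$. The fundamental representation has $l_a=1$. Odd generators at different sites anticommute. We put $\Omega_-=\otimes_a\omega_a$ and denote by $\vev{O}$ the component of $O\Omega_-$ along $\Omega_-$. With
\[
f(\lambda)=\frac{e^{\lambda}}{\sinh\lambda},\qquad
\bar f(\lambda)=\frac{e^{-\lambda}}{\sinh\lambda}=-f(-\lambda),
\]
the currents are, for $Y=v,X$,
\[
h(\lambda)=\sum_a\coth(\lambda-z_a)h_a,\quad
Y^+(\lambda)=\sum_af(\lambda-z_a)Y_a^+,\quad
Y^-(\lambda)=\sum_a\bar f(\lambda-z_a)Y_a^- .
\]
The vacuum eigenvalue of $h(\lambda)$ is $\rho(\lambda)=-\sum_al_a\coth(\lambda-z_a)$. In a magnetic field $g$ the integrals of motion are generated by
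\[
t_g(\lambda)=(h(\lambda)+g)^2+2[X^+(\lambda),X^-(\lambda)]_++[v^+(\lambda),v^-(\lambda)]_- .
\]
The creation operators $B_M(\mu)=B_M(\mu_1,\dots,\mu_M)$ are defined by $B_0=1$ and
\begin{equation}\label{rec}
B_M=v^+(\mu_1)B_{M-1}(\mu_2,\dots,\mu_M)
+2X^+(\mu_1)\sum_{j=2}^M(-1)^j\bar f(\mu_1-\mu_j)B^{(j)}_{M-2},
\end{equation}
where $\mu_1$ and $\mu_j$ are absent from $B^{(j)}_{M-2}$.

We use the following result of \cite[Section 4]{KM}. If the Bethe equations
\begin{equation}\label{BE}
\beta(\mu_j):=\rho(\mu_j)+\sum_{k\ne j}\coth(\mu_j-\mu_k)=-g,\qquad j=1,\dots,M,
\end{equation}
hold, then $t_g(\lambda)B_M(\mu)\Omega_-=\Lambda_g(\lambda;\mu)B_M(\mu)\Omega_-$, where
\begin{equation}\label{ev}
\Lambda_g(\lambda;\mu)=(\Upsilon+g)^2+\partial_\lambda\Upsilon,\qquad
\Upsilon=\rho(\lambda)+\sum_j\coth(\lambda-\mu_j).
\end{equation}

A second set of quasi-momenta is denoted by $\nu$, and $\beta(\nu_j)$ is formed from this set. Throughout,
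\[
x_j=e^{2\mu_j},\qquad y_j=e^{2\nu_j},\qquad Z_a=e^{2z_a},
\]
so that $f(\mu_j-\mu_k)=2x_j/(x_j-x_k)$ and $\bar f(\nu_j-\nu_k)=2y_k/(y_j-y_k)$. The $x_j$ are distinct and differ from the $Z_a$, and the same holds for the $y_j$.

\section{Creation operators and their duals}

The conjugation is not spelled out in \cite{KM}. We take the one that produces left eigenvectors. Let $\tau$ be the linear map which reverses products, without signs, and satisfies $\tau(v_a^\pm)=v_a^\mp$ and $\tau(h_a)=h_a$. It respects the defining relations, $\tau(X_a^\pm)=-X_a^\mp$, and $\vev{\tau(O)}=\vev O$.

\begin{definition}
The dual creation operator is
\[
B_M^*(\nu)=(-1)^M\,\tau\bigl(B_M(-\nu)|_{z\to-z}\bigr).
\]
In particular, $B_1^*(\nu)=v^-(\nu)$.
\end{definition}

\begin{lemma}\label{left}
If $\nu$ satisfies \eqref{BE}, then $\vev{B_M^*(\nu)t_g(\lambda)O}=\Lambda_g(\lambda;\nu)\vev{B_M^*(\nu)O}$ for every element $O$ of the algebra.
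\end{lemma}

To a list $(j_1,\dots,j_n)$ of labels and a point $z$ we attach the function
\[
\varphi(j_1,\dots,j_n;z)=f(\mu_{j_1}-\mu_{j_2})\cdots f(\mu_{j_{n-1}}-\mu_{j_n})f(\mu_{j_n}-z).
\]
The function $\bar\varphi$ is defined in the same way from $\bar f$ and $\nu$. In a rooted forest we write $j\to k$ if $k$ is the parent of $j$. The letter $r$ runs over the roots, and $|T_r|$ is the number of vertices in the tree of $r$.

\begin{lemma}\label{tree}
Let $F$ be a rooted forest on a set of labels. The sum of $\varphi$ over all orderings of this set in which each vertex precedes its parent equals
\[
\prod_{j\to k}f(\mu_j-\mu_k)\prod_rf(\mu_r-z).
\]
The same identity holds for $\bar\varphi$, $\bar f$ and $\nu$.
\end{lemma}

An \emph{arrangement} $\pi$ distributes $1,\dots,M$ into lists $\pi_1,\dots,\pi_N$ of lengths $n_1,\dots,n_N\ge0$. Its sign is that of the permutation obtained by concatenating the lists. We put $v^\pi=(v_1^+)^{n_1}\cdots(v_N^+)^{n_N}$. The next lemma is the coordinate representation stated in \cite{KM}. We prove it because the signs matter below.

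\begin{lemma}\label{coord}
The creation operators and their duals are given by
\[
B_M(\mu)=\sum_\pi\sgn\pi\prod_a\varphi(\pi_a;z_a)\,v^\pi,\qquad
B_M^*(\nu)=\sum_\pi\sgn\pi\prod_a\bar\varphi(\pi_a;z_a)\,\tau(v^\pi).
\]
\end{lemma}

\begin{lemma}\label{site}
At one site of spin $l$,
\[
\vev{(v^-)^n(v^+)^n}=\sum_{\kappa\in\mathcal S_n}\sgn\kappa\prod_{p=1}^n
\bigl(l-\#\{q>p:\ \kappa(q)>\kappa(p)\}\bigr).
\]
\end{lemma}

The product in the last formula is known in the theory of scattering amplitudes as the momentum kernel, see \cite{Fr}. We now prove the four lemmas.

\medskip
{\it Proof of lemma \ref{left}.} Change the signs of $\lambda$, $z$ and $g$, and apply $\tau$. This sends $h(\lambda)+g$ to its negative, $v^\pm(\lambda)$ to $-v^\mp(\lambda)$ and $X^\pm(\lambda)$ to $X^\mp(\lambda)$. Since $\tau$ reverses products, $t_g(\lambda)$ is unchanged. Equations \eqref{BE} and \eqref{ev} are invariant when the sign of $\nu$ is changed as well. The claim now follows from the eigenvalue equation and $\vev{\tau(O)}=\vev O$. \qed

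\medskip
{\it Proof of lemma \ref{tree}.} After removal of the common factor $\prod_j2x_j$, the function $\varphi$ becomes
\[
\varphi_0=\bigl((x_{j_1}-x_{j_2})\cdots(x_{j_n}-Z)\bigr)^{-1},\qquad Z=e^{2z}.
\]
Regard $Z$ as the last entry of the list. Inserting $j$ between neighbours $i,k$ multiplies $\varphi_0$ by $(x_j-x_k)^{-1}-(x_j-x_i)^{-1}$. Inserting it before the first entry $k$ multiplies $\varphi_0$ by $(x_j-x_k)^{-1}$. Hence the sum over all places before a given entry $k$ gives the factor $(x_j-x_k)^{-1}$, and the sum over all places gives $(x_j-Z)^{-1}$. Remove a vertex without children and use induction. The identity for $\bar\varphi$ follows from $\bar f(\lambda)=-f(-\lambda)$. \qed

\medskip
{\it Proof of lemma \ref{coord}.} Take Grassmann variables $\theta_j$ which anticommute with the odd generators, and put $w_{ja}=\theta_jv_a^+$. These elements commute at different sites, and $[w_{ia},w_{ja}]=-2\theta_i\theta_jX_a^+$ commutes with all of them. For a set $J$ of labels let $U_J$ be the sum, over its arrangements, of $\prod_a\varphi_0(\pi_a;Z_a)$ times the product of the $w_{ja}$ in the order of the lists. For $1\in J$ we claim that
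\begin{equation}\label{U}
U_J=\sum_a\frac1{x_1-Z_a}\Bigl(w_{1a}U_{J\setminus1}
+\sum_{j\in J\setminus 1}\frac{[w_{1a},w_{ja}]}{x_1-x_j}\,U_{J\setminus\{1,j\}}\Bigr).
\end{equation}
As functions of $x_1$, both sides vanish at infinity and have only simple poles, at the points $x_j$ and $Z_a$.

The residue of $U_J$ at $x_j$ comes from the lists in which $1$ and $j$ are neighbours. It replaces $w_{ja}$ by $[w_{1a},w_{ja}]$ in $U_{J\setminus1}$. The commutator can be moved to the left, and the sum over the places of $j$ then gives
\[
\sum_a\frac{[w_{1a},w_{ja}]}{x_j-Z_a}\,U_{J\setminus\{1,j\}},
\]
as on the right of \eqref{U}. The residue of $U_J$ at $Z_a$ is $U_{J\setminus1}w_{1a}$. This also agrees with \eqref{U}, because the same summation gives
\[
[w_{1a},U_{J\setminus1}]=\sum_j\frac{[w_{1a},w_{ja}]}{x_j-Z_a}\,U_{J\setminus\{1,j\}} .
\]
So \eqref{U} holds.

For $J=\{1,\dots,M\}$, the sum proposed for $B_M$ is the coefficient of $\theta_M\cdots\theta_1$ in $U_J\prod_j2x_j$. The corresponding coefficient of \eqref{U} is the recurrence \eqref{rec}. The formula for $B_M^*$ follows from the definition. \qed

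\medskip
{\it Proof of lemma \ref{site}.} Move one operator $v^-$ to the right through a power of $v^+$. If it contracts with a factor that has $i$ factors to its left and $k$ to its right, the coefficient is $(-1)^i(l-k)$. Repeat this $n$ times, and let $\kappa(p)$ be the step at which the $p$-th factor is removed. For this factor $k=\#\{q>p:\kappa(q)>\kappa(p)\}$, and the numbers $i$ add up to the number of inversions of $\kappa$. \qed

\section{Correlation functions, scalar products and form factors}

For $\sigma\in\mathcal S_M$ and $j\ne k$ put
\[
e^\sigma_{jk}=f(\mu_j-\mu_k)\,\bar f(\nu_{\sigma(j)}-\nu_{\sigma(k)}).
\]
Given points $\lambda_1,\dots,\lambda_K$, a subset $A\subset\{1,\dots,K\}$ and two numbers $\mu,\nu$, define
\begin{align}
D(\mu,\nu;A)={}&f(\mu-\nu)\Bigl(\rho(\mu)\prod_{i\in A}\coth(\lambda_i-\mu)
-\rho(\nu)\prod_{i\in A}\coth(\lambda_i-\nu)\Bigr)\nonumber\\
&-\sum_{i\in A}\rho(\lambda_i)f(\mu-\lambda_i)\bar f(\nu-\lambda_i)
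\prod_{i'\in A\setminus i}\coth(\lambda_{i'}-\lambda_i).\label{D}
\end{align}
The singularities at coinciding arguments are removable, as \eqref{Dsum} below shows.

\begin{theorem}\label{corr}
For arbitrary quasi-momenta and spins,
\begin{multline}\label{C}
\Bigl\langle B_M^*(\nu)\prod_{i=1}^Kh(\lambda_i)\,B_M(\mu)\Bigr\rangle
=\sum_{\sigma\in\mathcal S_M}\sgn\sigma\sum_F\prod_{j\to k}(-e^\sigma_{jk})\\
\times\sum_{A_0,(A_r)}\ \prod_{i\in A_0}\rho(\lambda_i)
\prod_r|T_r|^{|A_r|}D(\mu_r,\nu_{\sigma(r)};A_r).
\end{multline}
Here $F$ runs over the rooted forests on $\{1,\dots,M\}$. The last sum is over the decompositions of $\{1,\dots,K\}$ into disjoint, possibly empty, sets $A_0$ and $A_r$, with one $A_r$ for each root.
\end{theorem}

{\it Proof.} Expand $B_M$ and $B_M^*$ over arrangements $\pi$ and $\pi'$ by lemma \ref{coord}. Only pairs with the same lengths $n_a$ contribute, and for them
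\[
\vev{\tau(v^{\pi'})v^\pi}=\prod_a\vev{(v_a^-)^{n_a}(v_a^+)^{n_a}} .
\]
On $v^\pi\Omega_-$ the current $h(\lambda)$ has the eigenvalue $\rho(\lambda)+\sum_an_a\coth(\lambda-z_a)$.

Apply lemma \ref{site} at each site. The permutation $\kappa_a$ matches the $p$-th entry of $\pi_a$ with the $\kappa_a(p)$-th entry of $\pi'_a$. In this way each label $j$ of $\mu$ is matched with a label $\sigma(j)$ of $\nu$, and the product of all the signs is $\sgn\sigma$. The triple $(\pi,\pi',\kappa)$ is equivalent to the following data: the permutation $\sigma$, a site $a(j)$ for each $j$, and two orders on the labels at each site. The first order is that of the labels $j$ in $\pi$, and the second is that of the labels $\sigma(j)$ in $\pi'$. The label $j$ contributes the factor
\[
l_{a(j)}-\#\{k:\ a(k)=a(j),\ k\text{ follows }j\text{ in both orders}\}.
\]

Expand the product of these factors. Each $j$ either becomes a root, with weight $l_{a(j)}$, or chooses a parent $k$, with weight $-1$. The result is a rooted forest $F$ with each tree attached to one site. For fixed $F$ and fixed sites, the two orders run independently over those in which children precede parents. Lemma \ref{tree} performs both sums. Therefore the left hand side of \eqref{C} equals
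\begin{multline*}
\sum_\sigma\sgn\sigma\sum_F\prod_{j\to k}(-e^\sigma_{jk})
\sum_{(a_r)}\prod_rl_{a_r}f(\mu_r-z_{a_r})\bar f(\nu_{\sigma(r)}-z_{a_r})\\
\times\prod_{i=1}^K\Bigl(\rho(\lambda_i)+\sum_r|T_r|\coth(\lambda_i-z_{a_r})\Bigr).
\end{multline*}
After the last product is expanded, the sites $a_r$ are summed independently. It remains to show that
\begin{equation}\label{Dsum}
\sum_al_af(\mu-z_a)\bar f(\nu-z_a)\prod_{i\in A}\coth(\lambda_i-z_a)=D(\mu,\nu;A).
\end{equation}
The coefficient of $l_a$ is an $i\pi$-periodic function of $z=z_a$ which tends to zero as $\operatorname{Re}z\to\pm\infty$. For distinct arguments it has simple poles at $p=\mu,\nu,\lambda_i$. It therefore equals $\sum_pc_p\coth(p-z)$, where $-c_p$ is its residue at $p$. So the left hand side of \eqref{Dsum} is $-\sum_pc_p\rho(p)$, and this is \eqref{D}. \qed

\medskip
We shall use the matrix-tree theorem \cite{Ch} in the following form. A matrix with off-diagonal entries $e_{jk}$ and row sums $s_j$ has determinant
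\begin{equation}\label{mt}
\sum_F\prod_rs_r\prod_{j\to k}(-e_{jk}).
\end{equation}
Comparing this with \eqref{C} for $K=0$ gives the conjecture of \cite[Section 6]{KM}.

\begin{theorem}\label{sp}
The scalar product of two arbitrary Bethe vectors is
\begin{equation}\label{SP}
\vev{B_M^*(\nu)B_M(\mu)}=\sum_{\sigma\in\mathcal S_M}\sgn\sigma\,\det\cM^\sigma,
\end{equation}
where $\cM^\sigma_{jk}=e^\sigma_{jk}$ for $j\ne k$, and
\[
\cM^\sigma_{jj}=f(\mu_j-\nu_{\sigma(j)})\bigl(\rho(\mu_j)-\rho(\nu_{\sigma(j)})\bigr)-\sum_{k\ne j}e^\sigma_{jk}.
\]
\end{theorem}

\begin{remark}
Rescaling all spectral parameters by $\varepsilon\to0$ replaces $f$, $\bar f$ and $\coth$ by $1/\lambda$. This gives the corresponding formulas for the invariant model of \cite{KM1}.
\end{remark}

The Bethe equations enter through one identity. Put $\xi_k=(x_k/y_k-1)/2$. Direct substitution shows that
\[
f(\mu_j-\nu_j)\,\xi_j=\frac{x_j}{y_j},\qquad
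e^{\rm id}_{jk}(\xi_k-\xi_j)=\frac{x_j}{y_j}\bigl(\coth(\mu_j-\mu_k)-\coth(\nu_j-\nu_k)\bigr).
\]
Hence
\begin{equation}\label{null}
\sum_k\cM^{\rm id}_{jk}\,\xi_k=\frac{x_j}{y_j}\bigl(\beta(\mu_j)-\beta(\nu_j)\bigr).
\end{equation}
The same holds for $\cM^\sigma$ with $\nu$ permuted, and by continuity also when some $x_j$ equals some $y_k$.

\begin{corollary}\label{norm}
Let $\mu$ and $\nu$ satisfy \eqref{BE} with the same $g$. If $\{x_j\}\ne\{y_j\}$, their scalar product is zero. Moreover,
\[
\vev{B_M^*(\mu)B_M(\mu)}=\det\bigl(\partial\beta(\mu_j)/\partial\mu_k\bigr).
\]
In particular, non-degenerate solutions with different sets $\{x_j\}$ give linearly independent eigenvectors.
\end{corollary}

{\it Proof.} We follow Richardson's argument for $sl(2)$ \cite{R,S}. By \eqref{null}, the matrix $\cM^\sigma$ has a non-zero null vector unless $x_k=y_{\sigma(k)}$ for all $k$. For $\nu=\mu$ only $\sigma={\rm id}$ survives. Then $e_{jk}=\sinh^{-2}(\mu_j-\mu_k)$ and $\cM_{jj}=\rho'(\mu_j)-\sum_{k\ne j}e_{jk}$, which is the stated matrix. \qed

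\medskip
From now on the sets $\{x_j\}$ and $\{y_j\}$ are disjoint. Put $d_j=x_j-y_j$ and $y_\sigma=(y_{\sigma(1)},\dots,y_{\sigma(M)})$, and define
\begin{equation}\label{T}
\cT(x,y)=\sum_T\ \prod_jd_j^{\,\deg j-2}\prod_{\{j,k\}\in T}\frac1{(x_j-x_k)(y_j-y_k)},
\end{equation}
\[
\Phi_M(x,y)=\sum_\sigma\sgn\sigma\;\cT(x,y_\sigma)\sum_j\Bigl(\frac{x_j}{y_{\sigma(j)}}-1\Bigr).
\]
Here $T$ runs over the trees on $\{1,\dots,M\}$, and $\deg j$ is the degree of $j$ in $T$.

\begin{theorem}\label{ff}
If $\mu$ and $\nu$ satisfy \eqref{BE} with the same $g$, then
\[
\vev{B_M^*(\nu)h(\lambda)B_M(\mu)}
=(-4)^{M-1}\bigl(\Lambda_g(\lambda;\nu)-\Lambda_g(\lambda;\mu)\bigr)\,\Phi_M(x,y)\prod_jx_jy_j .
\]
The form factor of the one-site operator $h_a$ is obtained by replacing the difference of eigenvalues with
\begin{equation}\label{dE}
2l_a\sum_j\bigl(\coth(z_a-\mu_j)-\coth(z_a-\nu_j)\bigr).
\end{equation}
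\end{theorem}

{\it Proof.} We differentiate with respect to the field, as is done with the twist in \cite{BPRS}. Suppose first that $\nu$ solves the Bethe equations with field $g+\gamma$. By \eqref{null}, the matrix $\cM^{\rm id}\operatorname{diag}(\xi)$ has row sums $\gamma x_j/y_j$. Formula \eqref{mt} gives
\[
\det\cM^{\rm id}=\prod_j4x_jy_j\ \sum_F\prod_r\frac{\gamma}{2y_rd_r}
\prod_{j\to k}\frac{-d_k}{d_j(x_j-x_k)(y_j-y_k)} .
\]
Thus the scalar product is a polynomial $\mathcal O(\gamma)$ whose coefficients depend only on $x$ and $y$. The forests with one root give
\begin{equation}\label{O}
\mathcal O(\gamma)=2\gamma\,(-4)^{M-1}\Phi_M(x,y)\prod_jx_jy_j+O(\gamma^2).
\end{equation}
Since $t_{g+\gamma}-t_g=2\gamma h(\lambda)+2g\gamma+\gamma^2$, lemma \ref{left} gives
\[
2\gamma\vev{B_M^*(\nu)h(\lambda)B_M(\mu)}
=\bigl(\Lambda_{g+\gamma}(\lambda;\nu)-\Lambda_g(\lambda;\mu)-2g\gamma-\gamma^2\bigr)\mathcal O(\gamma).
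\]

To pass to $\gamma=0$ with $\mu$ and $\nu$ fixed, add $2M$ sites at generic points, with spins proportional to $\gamma$. The functions $z\mapsto\coth(p-z)$ for $p=\mu_j,\nu_j$ are linearly independent. So the new spins can be chosen to leave every $\rho(\mu_j)$ unchanged and to shift every $\rho(\nu_j)$ by $-\gamma$. The last identity applies to the enlarged model, and by \eqref{C} its matrix element depends continuously on the values of $\rho$. Divide by $2\gamma$ and let $\gamma\to0$. The residue at $\lambda=z_a$ gives \eqref{dE}. \qed

\section{Absence of determinant representations}

Let $\cV_M$ be the set of points $(z,g,\mu,\nu)$ with the following properties:
\begin{itemize}
\item there are $N=4M$ sites, all with $l_a=1$;
\item the numbers $Z_a,x_j,y_j$ are all distinct;
\item both $\mu$ and $\nu$ satisfy \eqref{BE} with the field $g$.
\end{itemize}
We shall see that every choice of $g$ and of distinct non-zero $x_j,y_j$ occurs in $\cV_M$. The terms \emph{circuit} and \emph{easy} are defined in the Appendix.

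\begin{theorem}\label{hard}
Suppose that for every $M$ there is a circuit, of size polynomial in $M$, with inputs $e^{z_a},g,e^{\mu_j},e^{\nu_j}$, which returns the form factors
\[
\vev{B_M^*(\nu)\,h_a\,B_M(\mu)},\qquad a=1,\dots,N,
\]
without division by zero on some non-empty open subset of $\cV_M$. Then the permanent has circuits of polynomial size, that is, $\mathrm{VP}=\mathrm{VNP}$ over $\mathbb C$.
\end{theorem}

The proof is a sequence of degenerations of the function
\[
G_M(x,y)=\sum_\sigma\sgn\sigma\;\cT(x,y_\sigma).
\]
It rests on four lemmas, which we state first. We use the notation
\[
\Delta(x)=\prod_{i<j}(x_i-x_j),\qquad R(x,y)=\prod_{i,k}(x_i-y_k),
\]
and $C(x,y)=\det(1/(x_i-y_k))$. By Cauchy's formula, $C(x,y)=\pm\Delta(x)\Delta(y)/R(x,y)$, with a sign that depends only on the size.

Take tuples $x,y$ of length $p\ge1$ and tuples $x',y'$ of length $p'\ge1$. Define $a_i$ and $a'_k$ by
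\[
\prod_i\frac{w-y_i}{w-x_i}=1+\sum_i\frac{a_i}{w-x_i},\qquad
\varrho(w):=\prod_k\frac{w-y'_k}{w-x'_k}=1+\sum_k\frac{a'_k}{w-x'_k}.
\]
Let $\cT'$ be the part of the sum \eqref{T} on these $p+p'$ vertices which comes from bipartite trees, in which every edge joins an unprimed vertex to a primed one.

\begin{lemma}\label{bip}
The antisymmetrization of $\cT'$ over $y$ and over $y'$, that is the signed sum over $\mathcal S_p\times\mathcal S_{p'}$, equals
\begin{equation}\label{bipf}
C(x,y)\,C(x',y')\,\frac{R(x,x')}{R(y,y')}
\sum_{T\ {\rm bipartite}}\frac{\prod_ia_i^{\deg i-1}\prod_k(a'_k)^{\deg k-1}}
{\prod_{(i,k)\in T}(x_i-x'_k)^2}.
\end{equation}
\end{lemma}

Now let $t=(t_1,\dots,t_{2r})$ with $r\ge2$; in this section $r$ is an integer rather than a root. For an $r$-element set $J$ of indices, with complement $\bar J$, put
\[
q_J(u)=\prod_{i\in J}(u-t_i),\qquad
b_J(u,u')=q_J(u)q_{\bar J}(u')+q_{\bar J}(u)q_J(u'),
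\]
\[
\omega_J=\Delta(t_J)^2\Delta(t_{\bar J})^2 .
\]
Fix one such set $J_0$. The polynomial $b_J-b_{J_0}$ is symmetric and vanishes at $u=u'$. So there is a symmetric matrix $P_J$ with
\[
P_J(u,u'):=\frac{b_J(u,u')-b_{J_0}(u,u')}{(u-u')^2}=\sum_{k,l=0}^{r-2}(P_J)_{kl}\,u^ku'^{\,l}.
\]
For a symmetric matrix $\cG$ of size $r-1$ define the polynomial
\[
F_r(\cG,t)=\sum_J\omega_J\det(1-\cG P_J).
\]

Take further variables $u_1,\dots,u_m$ and $s_1,\dots,s_{m-r}$, and put
\[
w_c=\frac{\prod_i(u_c-s_i)}{\prod_{c'\ne c}(u_c-u_{c'})} .
\]
By Lagrange interpolation, for fixed distinct $u_c$ these are exactly the vectors $w$ with
\begin{equation}\label{mom}
\sum_cw_cu_c^k=0\quad(0\le k\le r-2),\qquad \sum_cw_cu_c^{r-1}=1 .
\end{equation}
Let $\cL_J$ be the $m\times m$ matrix with zero row sums and off-diagonal entries
\[
-\frac{w_cw_{c'}\,b_J(u_c,u_{c'})}{(u_c-u_{c'})^2}.
\]
Let $W_{ck}=w_cu_c^k$ for $0\le k\le r-2$. A hat denotes deletion of the last row and, for $\cL_J$, also of the last column. Put
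\[
\cG(u,s,t)=\hat W^{\sf T}\hat\cL_{J_0}^{-1}\hat W .
\]

\begin{lemma}\label{pair}
If $G_M$ is easy and $m$ is bounded by a polynomial in $r$, with $\det\hat\cL_{J_0}\not\equiv0$, then $F_r(\cG(u,s,t),t)$ is easy.
\end{lemma}

\begin{lemma}\label{dom}
For $m=10r(2r-3)(2r+1)$ one has $\det\hat\cL_{J_0}\not\equiv0$, and the map $(u,s,t)\mapsto(\cG(u,s,t),t)$ is dominant onto the space of pairs formed by a symmetric matrix and a vector $t$.
\end{lemma}

For the last lemma take $r=3n$ and $\zeta=e^{i\pi/3}$. Group the $t$'s into $n$ clusters of six points,
\[
t_{c,\alpha}=c+\delta\zeta^\alpha,\qquad 1\le c\le n,\quad 0\le\alpha\le5,
\]
and let $J_0$ consist of the points with even $\alpha$. Put $\kappa_c=\prod_{c'\ne c}(c-c')^3$. Let $E$ be the matrix with rows $(c,i)$, $i=0,1$, and columns $k=0,\dots,r-2$, whose entry is the coefficient of $\xi^i$ in $\delta^{-2}\kappa_c^{-1}(c+\delta\xi)^k$.

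\begin{lemma}\label{clus}
For every symmetric matrix $A$ with indices $(c,i)$,
\[
\lim_{\delta\to0}\delta^{-12n}F_r(E^{\sf T}AE,t)
=3240^n\prod_{c<c'}(c-c')^{36}\sum_{S\subset\{1,\dots,n\}}\Bigl(\frac45\Bigr)^{|S|}\det A_{S\times\{0,1\}} .
\]
Here $A_{S\times\{0,1\}}$ is a principal submatrix.
\end{lemma}

{\it Proof of lemma \ref{bip}.} We use interpolation in the manner of Izergin and Korepin, with induction on $p+p'$. The statement is symmetric in the two groups, so let $p\ge p'$. For $p'=1$ the only tree is a star, and both sides equal
\[
\frac{C(x,y)\,(x'_1-y'_1)^{p-2}}{R(x,x')R(y,y')} .
\]

Let $p'\ge2$, and multiply both sides by $R(y,y')/C(x,y)$. We claim that they become polynomials in $y_1$ of degree at most $p'-1$. On the right this holds because each $a_i$ is linear in $y_1$ and $\sum_i(\deg i-1)=p'-1$. On the left, each term of $\cT'$ is $O(y_1^{-2})$ at infinity, the poles at $y_1=x_i$ are simple, and the antisymmetrized sum vanishes at $y_1=y_j$. Both polynomials are symmetric in $x$ and $p>p'-1$, so it suffices to compare them at $y_1=x_1$.

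On the left, the only terms that survive are those in which $y_1$ is paired with $x_1$ at a leaf. Summing over the neighbour $k$ of this leaf gives
\[
\sum_k\frac{x'_k-y'_k}{(x_1-x'_k)(x_1-y'_k)}=-\frac{\varrho'(x_1)}{\varrho(x_1)},
\]
whatever the order of the $y'_k$. So the left hand side reduces to the one for $(p-1,p')$, multiplied by
\[
-\frac{\varrho'(x_1)}{\varrho(x_1)}\prod_k(x_1-y'_k)=-\varrho'(x_1)\prod_k(x_1-x'_k).
\]
On the right $a_1=0$, so the vertex $1$ is again a leaf, and the other $a_i$ become those of the shorter tuples. The leaf contributes $\sum_ka'_k/(x_1-x'_k)^2=-\varrho'(x_1)$, and $R(x,x')$ contributes $\prod_k(x_1-x'_k)$. The two factors agree. \qed

\medskip
{\it Proof of lemma \ref{pair}.} Take $M=2m$, $x_c=u_c+\varepsilon$ and $x_{m+c}=u_c$. A tree has exactly two proper two-colourings. Hence $2G_M=\sum_IG^I$, where $G^I$ contains the trees whose edges all join $I$ to its complement.

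A term of order $\varepsilon^{-m}$ must contain all the edges $\{c,m+c\}$. So only the $2^m$ sets $I$ with one element from each pair contribute. They contribute equally, because exchanging $c$ and $m+c$ changes the signs of both $\sigma$ and $x_c-x_{m+c}$.

Take $I=\{1,\dots,m\}$. Split the sum over $\sigma$ according to $J=\sigma(I)$ and apply lemma \ref{bip}. The sign of the shuffle $(J,\bar J)$ equals
\[
\frac{\Delta(y_J)\Delta(y_{\bar J})R(y_J,y_{\bar J})}{\Delta(y)} .
\]
The leading trees in \eqref{bipf} contain the $m$ edges between $u_c+\varepsilon$ and $u_c$. Contracting these edges gives a tree on $m$ vertices, each of whose edges arises in two ways. The result is
\[
\lim_{\varepsilon\to0}\varepsilon^mG_{2m}=\pm\frac{2^{m-1}\Delta(u)^4}{\Delta(y)R(u,y)}\,\Gamma(u,y),
\]
\[
\Gamma(u,y)=\sum_{|J|=m}\omega_J\sum_T\prod_{\{c,c'\}\in T}
\frac{b_J(u_c,u_{c'})}{\Pi_c\Pi_{c'}(u_c-u_{c'})^2},\qquad
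\Pi_c=\prod_{c'\ne c}(u_c-u_{c'}).
\]
In this formula $\omega_J$ and $b_J$ are formed from the $2m$ points $y$. Thus $\Gamma$ is easy.

The function $\Gamma$ is a polynomial in $y$. So we may let $y$ consist of $t_1,\dots,t_{2r}$ and two copies of each $s_i$. Then $\omega_J=0$ unless $J$ contains exactly one copy of each $s_i$. Kirchhoff's theorem, which is a case of \eqref{mt}, gives
\[
\Gamma=2^{m-r}\Delta(s)^4R(s,t)^2\sum_{|J|=r}\omega_J\det\hat\cL_J ,
\]
where $\omega_J$ is again formed from $t$.

Finally, $\cL_J=\cL_{J_0}-WP_JW^{\sf T}$. Indeed, the off-diagonal entries agree by the definition of $P_J$, and both sides have zero row sums by \eqref{mom}. Therefore $\det\hat\cL_J=\det\hat\cL_{J_0}\det(1-\cG P_J)$, and the lemma follows. \qed

\medskip
{\it Proof of lemma \ref{dom}.} Set $t=0$, so that $b_{J_0}=2u^ru'^{\,r}$, and let the $u_c$ be the $m$-th roots of unity. It suffices to find a point at which the differential of $\cG$ with respect to $w$, subject to \eqref{mom}, is surjective.

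Write $w_c=u_c^{1-r}\alpha(u_c)/m$, and let $[\,\cdot\,]$ denote the average over the roots of unity. Then \eqref{mom} says that $[\alpha]=1$ and $[\alpha u^{-j}]=0$ for $1\le j\le r-1$. The operator
\[
(\cD\psi)_c=-2\sum_{c'\ne c}\frac{u_cu_{c'}}{(u_c-u_{c'})^2}(\psi_c-\psi_{c'})
\]
has the eigenvalue $\varpi(n)=n(m-n)$ on $u^{\pm n}$, for $0\le n\le m$ \cite{CP}. Substitution gives
\[
\cL_{J_0}\phi=-m^{-2}\alpha\,(\cD-V)(\alpha\phi),\qquad V=\cD\alpha/\alpha .
\]
In particular $\hat\cL_{J_0}$ is invertible for $\alpha$ near $1$.

Label the columns of $W$ by $j=r-1-k$, so that they are $\alpha u^{-j}/m$. Since these columns have zero sum, $\cG_{ij}=-m[u^{-i}\psi]$ for any solution of $(\cD-V)\psi=u^{-j}$. Adding a multiple of $\alpha$, we may assume $[\psi]=0$. Then
\begin{equation}\label{born}
\psi=\cD^{-1}(u^{-j}+V\psi),
\end{equation}
where $\cD^{-1}$ is taken to be zero on constants.

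Put $n_0=(2r-3)(2r+1)$. Divide the frequencies $n=4r,8r,\dots,4rn_0$ into groups of $2r+1$, labelled by $e=2,\dots,2r-2$. Denote the label of $n$ by $e(n)$, and take
\[
\alpha=1+\varepsilon\chi,\qquad \chi=\sum_n\bigl(c_nu^n+u^{e(n)-n}\bigr).
\]
Modulo $m=10rn_0$, no frequency of $\chi$ lies in $[0,2r-2]$, so \eqref{mom} holds. A sum of two frequencies lies in $[2,2r-2]$ modulo $m$ only for the pairs $n$, $e(n)-n$. Now iterate \eqref{born} with $V=\varepsilon\cD\chi-\varepsilon^2\chi\cD\chi+O(\varepsilon^3)$. The terms of order $1$ and $\varepsilon$ in $\cG$ vanish, and with $e=i+j$ we obtain
\[
\cG_{ij}=-\frac{m\,\varepsilon^2}{\varpi(i)\varpi(j)}\sum_{n:\,e(n)=e}c_n\,\vartheta_{ij}(n)+O(\varepsilon^3),
\]
\[
\vartheta_{ij}(n)=\varpi(n)\varpi(n-e)\Bigl(\frac1{\varpi(n-i)}+\frac1{\varpi(n-j)}\Bigr)-\varpi(n)-\varpi(n-e).
\]

Fix $e$, and regard the $\vartheta_{ij}$ with $i\le j$ and $i+j=e$ as rational functions of $n$. The function $\vartheta_{ij}$ has a pole at $n=i$ and the others do not, so they are linearly independent. A non-trivial combination of them is $O(n^2)$ and has a denominator of degree at most $2r-2$. It therefore has at most $2r$ zeros, and cannot vanish at all $2r+1$ frequencies of the group.

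Hence the linear map $(c_n)\mapsto\lim_{\varepsilon\to0}\varepsilon^{-2}\cG$ is onto the symmetric matrices. The differential of $\cG$ with respect to the $c_n$ is then surjective for small $\varepsilon\ne0$. \qed

\medskip
{\it Proof of lemma \ref{clus}.} We have $\det(1-E^{\sf T}AEP_J)=\det(1-AQ_J)$ with $Q_J=EP_JE^{\sf T}$. The $(c,c')$ block of $Q_J$ consists of the coefficients of $\xi^i\xi'^{\,i'}$, $i,i'\in\{0,1\}$, in
\[
\delta^{-4}\kappa_c^{-1}\kappa_{c'}^{-1}P_J(c+\delta\xi,\,c'+\delta\xi').
\]

Let $J$ contain $3+k_c$ points of the cluster $c$. Then $q_J(c+\delta\xi)=O(\delta^{3+k_c})$ and $q_{\bar J}(c+\delta\xi)=O(\delta^{3-k_c})$. So the diagonal blocks of $Q_J$ are bounded, and the other blocks are $O(\delta^{2-|k_c|-|k_{c'}|})$. With $\eta_c=\max(|k_c|-1,0)$, every block is $O(\delta^{-\eta_c-\eta_{c'}})$, and every minor of $Q_J$ is $O(\delta^{-4\sum\eta_c})$. On the other hand $\omega_J=O(\delta^{12n+2\sum k_c^2})$. Since $2k^2>4(|k|-1)$ for all $k$, only the sets with all $k_c=0$ survive in the limit.

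Such a set is a choice of three sixth roots of unity in each cluster. For it, $Q_J$ tends to a block diagonal matrix. Its blocks are the $2\times2$ matrices $P$ formed from the six points $\zeta^\alpha$ alone, with $J_0$ the cube roots of unity. Likewise $\delta^{-12n}\omega_J$ tends to $\prod_{c<c'}(c-c')^{36}$ times the product of the six-point weights $\omega$.

Under rotations and complementation, the twenty choices in one cluster form three orbits:
\[
\begin{array}{l|c|c|l|c}
q_J(\xi)&\text{size}&\omega&P(\xi,\xi')&\det P\\ \hline
\xi^3-1&2&729&0&0\\
(\xi-1)(\xi^2-\xi+1)&6&9&4(\xi\xi'-1)&-16\\
(\xi-1)(\xi^2-\zeta^2)&12&144&\xi\xi'+i\sqrt3\,(\xi+\xi')-1&2
\end{array}
\]
Complementation preserves $\omega$ and $P$. Rotation by $\zeta$ preserves $\omega$ and multiplies the three distinct entries of $P$ by $\zeta^{-2},\zeta^{-3},\zeta^{-4}$, so it preserves $\det P$. Consequently
\[
\sum\omega=3240,\qquad\sum\omega P=0,\qquad\sum\omega\det P=2592=\tfrac45\cdot3240 .
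\]

Expand $\det(1-AQ)$ in products of minors of $A$ and of $Q$. In a non-zero minor of a block diagonal $Q$, each block contributes $1$, one entry, or its determinant. The terms with a single entry from some block cancel in the sum over that cluster. The remaining terms are the principal minors made of whole blocks, and they give the stated formula. \qed

\medskip
{\it Proof of theorem \ref{hard}.} We first eliminate the inhomogeneities. Put $\Theta(X)=\prod_a(X-Z_a)$. For $l_a=1$,
\[
\rho(\lambda)=N-2X\Theta'(X)/\Theta(X),\qquad X=e^{2\lambda}.
\]
So the two systems \eqref{BE} prescribe $\Theta'/\Theta$ at the $2M$ points $x_j,y_j$. They can always be satisfied. Take the Hermite polynomial of degree less than $4M$ with value $1$ and the prescribed derivative at these points, and add a generic multiple of $\prod_j(X-x_j)^2(X-y_j)^2$. The sum has $4M$ simple non-zero roots, different from the $x_j,y_j$.

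Now fix a point of the open subset in the hypothesis, with polynomial $\Theta$, and keep $g$ fixed. For $(x,y)$ near this point, add to $\Theta$ the polynomial of degree less than $4M$ which vanishes at the points $x_j,y_j$ and makes the Bethe equations hold. This correction is given by Hermite's formula, and it is zero at the fixed point. Thus the inputs $e^{z_a},e^{\mu_j},e^{\nu_j}$ are simple roots of equations in $(x,y)$ which have circuits of polynomial size.

As a rational function of $Z_a$, the factor \eqref{dE} is non-zero and has fewer than $2M$ finite zeros. So at the fixed point it is non-zero for some $a$. By theorem \ref{ff} and lemma \ref{newton}, the polynomial
\[
\Phi_M(x,y)\,\Delta(x)\Delta(y)R(x,y)\prod_jy_j
\]
is easy.

The function $\cT$ is translation invariant and homogeneous of degree $-2M$. Hence
\[
\lim_{\varepsilon\to0}\varepsilon^{2M-1}\Phi_M(1+\varepsilon x,1+\varepsilon y)=G_M(x,y)\sum_j(x_j-y_j),
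\]
and $G_M$ is easy. Lemmas \ref{pair} and \ref{dom}, with rule (iii) of the Appendix, show that $F_r(\cG,t)$ is easy as a polynomial in the independent variables $\cG,t$.

In lemma \ref{clus} take $A=K\oplus L$, where $K$ acts on the indices $(c,0)$ and $L$ on the indices $(c,1)$. We conclude that
\[
\sum_S(4/5)^{|S|}\det K_S\,\det L_S
\]
is easy for symmetric $K$ and $L$. Sums of this kind are known to encode the permanent, see \cite{OM}. Explicitly, let $n=k^2$, write $c=(i,j)$ with $1\le i,j\le k$, and put
\[
K_{cc'}=\delta_{ii'},\qquad L_{cc'}=\theta\,p_cp_{c'}\,\delta_{jj'} .
\]
Then $\det K_S\det L_S=\theta^{|S|}\prod_{c\in S}p_c^2$ if the elements of $S$ lie in distinct rows and distinct columns, and it is zero otherwise. The coefficient of $\theta^k$ is therefore $(4/5)^k\operatorname{per}(p_{ij}^2)$. The map $(p_{ij})\mapsto(p_{ij}^2)$ is dominant, so the permanent is easy by rule (iii). \qed

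\begin{corollary}
Unless $\mathrm{VP}=\mathrm{VNP}$, the model has no Slavnov formula. More precisely, the scalar product of an eigenvector $B_M(\mu)\Omega_-$ with an arbitrary dual Bethe vector is not an easy function of $x_j,y_j,\rho(\nu_j)$ and $g$. Neither is the overlap $\mathcal O(\gamma)$ of eigenvectors taken in two different magnetic fields, as a function of $x_j,y_j,\gamma$.
\end{corollary}

{\it Proof.} The substitution $\rho(\nu_j)=-g-\gamma-\sum_{k\ne j}\coth(\nu_j-\nu_k)$ turns the first function into the second. By \eqref{O}, the coefficient of $\gamma$ gives $\Phi_M$. The proof of the theorem shows that the permanent is easy if $\Phi_M$ is. \qed

\begin{remark}
The obstruction does not come from the normalization of the eigenvectors. Consider the product of the form factors of $h_a$ in the two directions, divided by the two norms, where these are non-zero. This quantity does not depend on the normalization. By corollary \ref{norm} and theorem \ref{ff}, it differs from $\Phi_M(x,y)\Phi_M(y,x)$ by determinants and elementary factors. Factors of an easy polynomial are easy \cite{Ka}, so theorem \ref{hard} holds for this quantity too.
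\end{remark}

\section{Conclusion}

The scalar product conjecture of \cite{KM} holds as it was stated, and the correlation functions asked for there are given by \eqref{C}. The norm formula follows algebraically, in any magnetic field and without the Knizhnik-Zamolodchikov equation.

At the level of these formulas, the $osp(1|2)$ model differs from the $sl(2)$ model only by the sign of $\sigma$ in \eqref{SP}. This sign leaves the norms unchanged. It does, however, turn the form factors from determinants into functions as hard as the permanent. Equal Bethe equations, eigenvalues and norm formulas therefore do not make two integrable models equally tractable.

Theorem \ref{hard} concerns exact evaluation at complex parameters, and the absence of short formulas is conditional on $\mathrm{VP}\ne\mathrm{VNP}$. The theorem says nothing about approximations, special states or thermodynamic limits. We have not determined the complexity of two-point functions in a single eigenstate. We have also not treated the quantum $osp(1|2)$ spin chain, of which this model is the quasi-classical limit.

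\appendix
\section{Appendix: Arithmetic circuits}

A \emph{circuit} is a sequence of operations $+,-,\times,\div$ applied to the inputs and to complex constants. Its size is the number of operations. By Valiant's theorem \cite{Va}, $\mathrm{VP}=\mathrm{VNP}$ over $\mathbb C$ if and only if the permanent has circuits of polynomial size.

We call a sequence of rational functions \emph{easy} if each is a quotient of two polynomials whose numbers of variables, degrees and division-free circuit sizes are polynomially bounded in the index. Determinants and Pfaffians of polynomial size with easy entries are easy.

The following lemma combines Strassen's elimination of divisions \cite{St} with Newton iteration on power series, as used by Bl\"aser and Jindal \cite{BJ}.

\begin{lemma}\label{newton}
Let $\mathsf P(w)$ be polynomials with polynomially bounded degree and number of variables. Let a function $\Psi(v,w)$ and a system $\mathsf E(v,w)$ be computed by circuits of polynomial size, with no division by zero at $(v_0,w_0)$. Suppose that $\mathsf E(v_0,w_0)=0$, that $H=\partial_v\mathsf E(v_0,w_0)$ is invertible, and that the local solution $v(w)$ of $\mathsf E=0$ satisfies $\Psi(v(w),w)=\mathsf P(w)$. Then $\mathsf P$ has division-free circuits of polynomial size.
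\end{lemma}

{\it Proof.} Put $v^{(0)}=v_0$ and $v^{(k+1)}=v^{(k)}-H^{-1}\mathsf E(v^{(k)},w)$. The derivative of this iteration with respect to $v$ vanishes at $(v_0,w_0)$, so $v^{(k)}-v(w)=O(|w-w_0|^{k+1})$. For $d=\deg\mathsf P$, the Taylor polynomial of order $d$ of $\Psi(v^{(d)},w)$ at $w_0$ is therefore $\mathsf P$. This function has a circuit of polynomial size whose divisors are non-zero at $w_0$. Replace each intermediate result by its homogeneous components in $w-w_0$ of degree at most $d$. Each operation then costs $O(d^2)$ operations, and the only divisions are by constants. \qed

\medskip
Section 5 uses the three rules below, each a bounded number of times.
\begin{itemize}
\item[(i)] Products and quotients of easy functions are easy. A polynomial which is easy has division-free circuits of polynomial size, by the lemma without $v$. So easy functions may be substituted into an easy function, provided its reduced denominator divides an easy polynomial which does not vanish identically under the substitution. All denominators in these substitutions are explicit products of linear factors.
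\item[(ii)] The coefficients of an easy polynomial with respect to one variable $\varepsilon$ are easy, by interpolation. Hence $\lim_{\varepsilon\to0}\varepsilon^k\mathsf F$ is easy whenever $\mathsf F$ is easy, $|k|$ is polynomially bounded and the limit exists.
\item[(iii)] Let $\mathsf P$ be a polynomial of polynomially bounded degree and let $\phi$ be an easy dominant map. If $\mathsf P\circ\phi$ is easy, then so is $\mathsf P$. Indeed, choose a generic point, freeze variables until $\phi$ is locally invertible there, and apply the lemma with $\mathsf E=\phi(v)-w$.
\end{itemize}

\end{document}
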